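\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pr}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\M}{\mathbb M}
\newcommand{\ee}{\mathsf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Touchdown and a critical time for stochastic wave equations with singular repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a string on the circle that is driven by multiplicative space-time white noise and pushed away from zero by the force $u^{-\alpha}$. Lin and Mueller proved that it can reach zero if $\alpha<1$ and cannot if $\alpha>3$, leaving the range $1\le\alpha\le3$ open. In the first part of this work we show that zero is reached with positive probability if and only if $\alpha\le3$. We treat touchdown as an exit problem in the uniform topology: a control brings the solution close to zero, and a pathwise multiscale argument completes the exit. In the second part we study the critical exponent $\alpha=3$. For additive noise of intensity $g$ and finite-energy data, touchdown is impossible before the time $4/(\sqrt3\,g^2)$ and has positive probability by any later time. The results extend to damped equations, where the critical exponent produces a sharp threshold for the noise intensity.
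\end{abstract}

\maketitle

\section{Introduction}

This article deals with the stochastic wave equations
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
&\partial_t^2u+\gamma\partial_tu=\partial_x^2u+f(u)+g(u)\dot W,\qquad t>0,\ x\in\T=\R/J\mathbb Z,\\
&u(0,\cdot)=u_0>0,\qquad \partial_tu(0,\cdot)=u_1 .
\end{aligned}\right.
\end{equation}
One may picture $u$ as the height of a closed string above a wall. The wall repels the string with a force $f$ that is singular at $0$, the model case being $f(u)=u^{-\alpha}$. The forcing $\dot W$ is space-time white noise, its coefficient $g$ lies between two positive constants, and $\gamma\ge0$ is a friction coefficient. The solution lives until the \emph{touchdown time} $\tau$ at which its minimum reaches $0$. We ask whether $\tau$ can be finite and, more precisely, for the value of
\[
t_*:=\inf\{T>0:\pr(\tau\le T)>0\}\in[0,\infty].
\]

For the stochastic heat equation with drift $u^{-\alpha}$, Mueller \cite{M98} and Mueller--Pardoux \cite{MP} showed that the critical exponent is $\alpha=3$. At that exponent, and for additive noise, Bessel bridges are invariant \cite{Zam}. Dalang, Mueller and Zambotti \cite{DMZ} used this to show how the hitting properties depend on the strength of the drift.

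The hyperbolic problem was posed by Lin and Mueller \cite{LM}. For $\gamma=0$ they proved that $\pr(\tau<\infty)>0$ if $0<\alpha<1$, by removing the drift with Girsanov's theorem, and that $\tau=\infty$ almost surely if $\alpha>3$. To our knowledge the range $1\le\alpha\le3$ has remained open.

A related work is the treatment of exit problems for damped wave equations with polynomial forces by Gasteratos, Salins and Spiliopoulos \cite{GSS}. They use the phase space $C\times C^{-1}$, in which a nonlinearity can be localized without any energy estimate. They remove the friction by the substitution $e^{\gamma t/2}u$, after which d'Alembert's formula controls the solution in the uniform norm. They then produce exits in two moves: a control steers the solution to the boundary, and a second, inexpensive path crosses it. We use their substitution, and our argument also has two moves for the exit from $\{u>0\}$, a set that is open in the uniform topology. The second move is different, and there are two obstacles.

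a) \emph{No path crosses the boundary.} The equation has no meaning beyond $\{u>0\}$. Moreover, if $u$ vanishes like the square root of the distance to a point, then $u^{-\alpha}$ is not square integrable for $\alpha\ge2$, so a control of finite energy cannot cancel the drift. We show that the roughness of the noise completes the exit, through a descent over infinitely many scales.

b) \emph{No comparison principle and no equilibrium.} The parabolic results rest on these two tools. Here the noise accumulates along characteristics, so the string gets rougher as time passes. In place of comparison we use the fact that the contribution of a nonnegative drift increases along both families of characteristics.

Let $\Theta(t):=\int_0^te^{-\gamma s}ds$. We prove three things.
\begin{itemize}
\item[a)] For $f(u)=u^{-\alpha}$ and $\gamma=0$, touchdown has positive probability if and only if $\alpha\le3$, and $t_*=0$ when $\alpha<3$ (Corollary \ref{cor:LM}). This settles the problem of \cite{LM}, multiplicative noise included.
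\item[b)] For general $f$ and $\gamma$, touchdown is decided by comparing $\lim_{s\downarrow0}s^3f(s)$ with $g^4\Theta(t)^2$ (Theorems \ref{thm:no} and \ref{thm:yes}). The two criteria differ only by a constant factor.
\item[c)] For $f(u)=\mu u^{-3}$, constant $g$ and finite-energy data, we find the constant (Theorem \ref{thm:sharp}):
\[
t_*=\inf\big\{t>0:\ g^4\Theta(t)^2>\tfrac{16}{3}\mu\big\}.
\]
Thus for $\mu=1$ we have $t_*=4/(\sqrt3\,g^2)$ without friction. With friction, touchdown is possible if and only if $g^2>4\gamma/\sqrt3$.
\end{itemize}

Several ingredients are borrowed. Integrating the drift over a backward light cone to exclude touchdown is the idea of \cite{LM}. The local approximation by a sum of two Brownian motions is classical for the Brownian sheet \cite{DW}; see \cite{LW} and its references for local linearizations of stochastic wave equations. Section \ref{sec:yes} adapts Kahane's slow points \cite{Kah}, the pruning argument of fractal percolation \cite{CCD} and Newhouse's gap lemma \cite{New}. Section \ref{sec:sharp} uses the Gibbs measures of one-dimensional wave equations \cite{MV}, their link with Bessel processes as in \cite{Zam,DMZ}, and a space-time version of the identities of Jarzynski \cite{Jar} and Crooks \cite{Cro}. The lattice scheme behind that identity is a form of over-relaxation \cite{Adl}.

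Section \ref{sec:setup} contains the assumptions, the definition of local solutions and an oscillation estimate. Section \ref{sec:no} excludes touchdown for strong repulsion, and Section \ref{sec:yes} proves it for weak repulsion. Section \ref{sec:sharp} computes the critical time. Two technical proofs are given in Appendix \ref{app}.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Notation and assumptions}
Functions on $\T$ are regarded as periodic functions on $\R$. The integral of a function on $[0,\infty)\times\R$ against $W$ means the Walsh integral \cite{Wal} of its periodization. The following assumptions hold throughout.

\begin{ass}
The function $f:(0,\infty)\to\R$ is bounded below, and Lipschitz on $[\epsilon,\infty)$ for every $\epsilon>0$.
\end{ass}

We set $\mu_-:=\liminf_{s\downarrow0}s^3f(s)$ and $\mu_+:=\limsup_{s\downarrow0}s^3f(s)$. Both belong to $[0,\infty]$.

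\begin{ass}
The function $g$ is Lipschitz and $0<g_-\le g\le g_+<\infty$.
\end{ass}

\begin{ass}
The function $u_0$ is continuous and positive, $u_1$ is the distributional derivative of a continuous function $\hat u_1$ on $\R$, and
\[
H:=\lim_{h\downarrow0}\ \sup_{0<|x-y|\le h}\frac{|u_0(x)-u_0(y)|+|\hat u_1(x)-\hat u_1(y)|}{|x-y|^{1/2}}<\infty .
\]
\end{ass}

This covers $u_0\in C^{1/2}$ with $u_1\in L^2$. Finite-energy data $(u_0,u_1)\in H^1\times L^2$ have $H=0$.

\subsection{Local solutions and controls}
Fix a reference time $t_0>0$ and put
\[
\ee(t)=e^{\gamma(t-t_0)/2},\qquad F(s)=f(s)+\gamma^2s/4,\qquad \Delta(t,x)=\{(s,y):0\le s\le t,\ |y-x|\le t-s\}.
\]
As in \cite{GSS}, the mild form of \eqref{eq:model} can be written in terms of $q=\ee u$:
\begin{equation}\label{eq:mild}
q(t,x)=q^0(t,x)+\frac12\iint_{\Delta(t,x)}\ee F(u)\,dy\,ds+Z(t,x),\qquad Z(t,x)=\frac12\iint_{\Delta(t,x)}\ee\, g(u)\,dW .
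\end{equation}
Here $q^0$ is the free undamped wave with data $\ee(0)(u_0,u_1+\gamma u_0/2)$.

With $f$ replaced by $f(\cdot\vee\frac1n)$, this equation has a global continuous solution $u_n$. It is unique pathwise and in law, and its value at a point depends only on the data and the forcing in the backward cone of that point \cite{Wal}.

\begin{dfn}[Local solution]
Let $\tau_n=\inf\{t:\min_xu_n(t,x)\le1/n\}$. The local solution equals $u_n$ on $[0,\tau_n]$, and $\tau:=\lim_n\tau_n$.
\end{dfn}

\begin{lem}\label{lem:control}
Let $\Lambda$ and $k$ be bounded Borel functions, with $k(t,x)=0$ for $t\le t_0$. Add the control $\Lambda(u(t_0,0))k(t,x)$ to the right-hand side of \eqref{eq:model}, and let $\tilde\tau$ be the new touchdown time. If $\tau>T$ almost surely, then $\tilde\tau>T$ almost surely.
\end{lem}

\begin{proof}
The control amounts to shifting $\dot W$ by $\Lambda k/g(u_n)$, which is bounded uniformly in $n$. Girsanov's theorem and the Cauchy--Schwarz inequality give $\pr(\tilde\tau_n\le T)\le C\,\pr(\tau_n\le T)^{1/2}\to0$.
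\end{proof}

\subsection{Null coordinates and oscillations}
Given a base point $(t_0,x_0)$, we use the coordinates
\[
t=t_0+\xi+\eta,\qquad x=x_0+\xi-\eta .
\]
Then $\partial_\xi\partial_\eta=\partial_t^2-\partial_x^2$ and $dt\,dx=2\,d\xi\,d\eta$. Double integrals written without a differential are taken with respect to $d\xi\,d\eta$. Points $P=(\xi,\eta)$ are ordered coordinatewise, $[P,P']$ is the rectangle between two ordered points, and $O=(0,0)$. A \emph{box} is a set $Q=[0,r]^2$ with $r<\min\{1,J/8\}$. The band $\{0\le\xi\le r\}$ then projects injectively to $[0,\infty)\times\T$. By d'Alembert's formula,
\[
q^0(\xi,\eta)=q^0(O)+\phi_1(\xi)+\phi_2(\eta),\qquad \phi_i(0)=0,
\]
where $|\phi_i(s)-\phi_i(s')|\le(H+o(1))|s-s'|^{1/2}$ uniformly as $|s-s'|\to0$.

From now on $L:=60$ and $r_k:=rL^{-2k}$. For $Y\in C(Q)$ and an interval $I\subset[0,r]$, let
\[
\omega_Y(I)=\sup\{|Y(\xi,\eta)-Y(\xi',\eta)|:\ \xi,\xi'\in I,\ \eta\in[0,r]\}.
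\]
Let $\cT$ be a finite rooted tree, and let $|v|$ denote the generation of a vertex $v$. A \emph{placement} of $\cT$ is a family of closed, possibly degenerate intervals $I_v\subset[0,r]$ with $|I_v|\le r_{|v|}$, such that each interval is contained in that of the parent and the intervals of the leaves have disjoint interiors. We set
\[
\Xi_Y(\cT)=\sup_{\text{placements}}\ \sum_{v\text{ leaf}}r_{|v|}^{-1/2}\,\omega_Y(I_v).
\]
Every definition and statement about the direction $\xi$ has a mirror image for $\eta$.

\begin{lem}\label{lem:osc}
Let $\Psi$ be predictable with $|\Psi(t,x)|\le\psi(t)$ for a deterministic $\psi$, and suppose that
\[
\int_0^{t_0+2r}\psi^2dt+r\sup_{[0,t_0+2r]}\psi^2\le\vartheta^2 .
\]
Let $Y(\xi,\eta)=\frac12\iint_{\Delta(\xi,\eta)\setminus\Delta(0,\eta)}\Psi\,dW$. There is an absolute constant $C_1$ such that, for every tree $\cT$ with at most $2n$ vertices,
\[
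\pr\big(\Xi_Y(\cT)>C_1\vartheta n\big)\le L^{-4n}.
\]
\end{lem}

The proof is in Appendix \ref{app:osc}. It uses only the martingale structure in time. This matters because backward cones wrap around the circle.

\section{Absence of touchdown for strong repulsion}\label{sec:no}

At a touchdown point the noise must oscillate strongly at every small scale. In this section we show that no such point exists when the repulsion is strong.

\begin{thm}\label{thm:no}
If $\mu_-^{1/4}>2H+8C_1g_+\Theta(T)^{1/2}$, then $\tau>T$ almost surely.
\end{thm}

\begin{proof}
Extend $Z$ continuously past $\tau$ by multiplying its integrand by $\one_{\{t<\tau\}}$. Consider the countably many boxes with rational $t_0<T$, $x_0$ and $r$, where $r$ is so small that Lemma \ref{lem:osc} applies with $\psi=g_+\ee$ and $\vartheta=2g_+\Theta(T)^{1/2}$.

\emph{Step 1: every point has calm scales.} Let $\cT_n$ consist of a path $v_0,\dots,v_{n-1}$, starting at the root, with one leaf attached to each $v_k$. By the Borel--Cantelli lemma, almost surely $\Xi_Z(\cT_n)\le C_1\vartheta n$ for all large $n$, in every box and in both directions.

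Let $P_*=(\xi_*,\eta_*)$ be any interior point of a box. Place $v_k$ on $S_k=[(\xi_*-r_k)^+,\xi_*]$, and place the leaf of generation $k$ on $A_k=[(\xi_*-r_k)^+,(\xi_*-r_{k+1})^+]$. Since $\omega_Z(S_k)\le\sum_{i\ge0}\omega_Z(A_{k+i})$, for large $n$ we have
\[
\sum_{k=1}^nr_k^{-1/2}\omega_Z(S_k)\le\sum_{i\ge0}L^{-i}C_1\vartheta(n+i)\le2C_1\vartheta n .
\]
Choose $C_f\ge0$ with $f\ge-C_f$, and put $z(P)=q^0(P)+Z(P)-C_f\iint_{\Delta(P)}\ee$. The last term is Lipschitz. Adding the bounds for the two directions gives
\begin{equation}\label{eq:calm}
\liminf_{s\downarrow0}\ s^{-1/2}\operatorname{osc}\big(z;[P_*-(s,s),P_*]\big)\le2H+4C_1\vartheta .
\end{equation}

\emph{Step 2: a touchdown point has none.} On $\{\tau\le T\}$, choose points $P_n$ at time $\tau_n$ with $u(P_n)=1/n$. Along a subsequence they converge to an interior point $P_*$ of one of our boxes. Before $\tau$ we have $q=z+v$, where $v(P)=\iint_{\Delta(P)}\ee(F(u)+C_f)$ is nondecreasing in $P$.

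Put $B_n=[P_n-(s,s),P_n]$ and $m_n=q(P_n)+\operatorname{osc}(z;B_n)$. Monotonicity of $v$ gives $u\le q\le m_n$ on $B_n$. Positivity of $q$ gives $v(P_n)-v(P_n-(s,s))\le m_n$. Let $\mu<\mu_-$. For small $s$ and large $n$, the integrand of $v$ is at least $\mu m_n^{-3}$ on $B_n$. Hence $s^2\mu m_n^{-3}\le m_n$. Letting $n\to\infty$ yields
\[
\operatorname{osc}\big(z;[P_*-(s,s),P_*]\big)\ge\mu^{1/4}s^{1/2}\qquad\text{for all small }s .
\]
For a suitable $\mu<\mu_-$ this contradicts \eqref{eq:calm}.
\end{proof}

\section{The problem of exit from the positive cone}\label{sec:yes}

The main result of this section is a converse of Theorem \ref{thm:no}.

\begin{thm}\label{thm:yes}
There is a universal nonincreasing function $c:[0,\infty)\to(0,\infty)$ with the following property. Let $t_0>0$ and $\sigma=g_-\Theta(t_0)^{1/2}$. If $\mu_+<c(H/\sigma)\,\sigma^4$, then $t_*\le t_0$.
\end{thm}

\begin{cor}\label{cor:LM}
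Let $f(u)=u^{-\alpha}$ with $\alpha>0$.
\begin{enumerate}
\item If $\alpha<3$ then $t_*=0$. If $\alpha>3$ then $t_*=\infty$.
\item If $\alpha=3$ and $\gamma=0$, then $t_*<\infty$. If in addition $H=0$, then $C^{-1}g_+^{-2}\le t_*\le Cg_-^{-2}$ for an absolute constant $C$.
\end{enumerate}
In particular, for $\gamma=0$ we have $\pr(\tau<\infty)>0$ if and only if $\alpha\le3$.
\end{cor}

\begin{proof}
We have $\mu_\pm=0$, $1$ or $\infty$ according as $\alpha<3$, $\alpha=3$ or $\alpha>3$. Apply Theorems \ref{thm:no} and \ref{thm:yes}, noting that $\Theta(t)=t$ when $\gamma=0$.
\end{proof}

The proof of Theorem \ref{thm:yes} needs two lemmas. The first finds a rich family of intervals on which a Brownian path descends quickly. The second is deterministic and turns two such families into a zero.

\subsection{Ladders}
Fix $\lambda,K>0$. Put $r=K\lambda^2$ and $\lambda_k=L^{-k}\lambda$, so that $r_k=K\lambda_k^2$. Let $a\in C[0,r]$ with $a(0)=0$, and let $\mathsf t(y)\in[0,r]\cup\{\infty\}$ be the first time at which $a=-y$. Label the vertices of the $L$-ary tree by $v=(k,j)$ with $0\le j<L^k$. The $m$-th child of $v$ is $(k+1,Lj+m)$, for $0\le m<L$. We attach to $v$ the interval
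\[
I_v=[\mathsf t(j\lambda_k),\mathsf t((j+1)\lambda_k)].
\]
The vertex is \emph{short} if both endpoints are finite and $|I_v|\le r_k$.

\begin{dfn}
Let $Y\in C(Q)$ and $\kappa>0$. A vertex $v$ is \emph{good} if it is short and $\omega_Y(I_v)\le\kappa\lambda_{|v|}$. A \emph{$\kappa$-ladder} for $(a,Y)$ is a set of good vertices that contains the root and at least $L-1$ children of each of its members.
\end{dfn}

A \emph{binary subtree} is a finite subtree, containing the root, in which every vertex has zero or two children. One with $n$ leaves has $2n-1$ vertices, and there are at most $(2L^2)^n$ of these. We call $a$ \emph{slow} if some binary subtree has all its inner vertices short and at least half of its leaves not short.

\begin{lem}\label{lem:ladder}
\begin{enumerate}
\item Suppose that $a$ is not slow, and that $\Xi_Y(\cT)<\kappa n/(2\sqrt K)$ for every $n$ and every binary subtree $\cT$ with $n$ leaves. Then $(a,Y)$ has a $\kappa$-ladder.
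\item There is a universal nondecreasing function $A:[0,\infty)\to[1,\infty)$ with the following property. Let $K=A(H/\sigma)/\sigma^2$. Let $\phi$ be deterministic, with $\phi(0)=0$ and $\frac12$-H\"older constant at most $H+\sigma$ on $[0,r]$. Let $\beta$ be a Brownian motion with variance rate at least $\sigma^2/2$. Then $\pr(\phi+\beta\text{ is slow})\le0.01$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Define \emph{lost} vertices inductively: a vertex is lost if it is not good, or if two of its children are lost. If the root is not lost, then the vertices that are not lost form a ladder.

Suppose that the root is lost. Then there is a binary subtree $\cT$ whose inner vertices are good and whose $n$ leaves are not. Since $a$ is not slow, more than $n/2$ of the leaves are short, and these satisfy $\omega_Y(I_v)>\kappa\lambda_{|v|}$. Replace the interval of each remaining leaf by a point of its parent's interval. This is a placement, and it gives $\Xi_Y(\cT)\ge\kappa n/(2\sqrt K)$, a contradiction.

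(2) Let $B$ be a standard Brownian motion. Let $A(y)$ be the least integer $A\ge1$ such that
\[
\pr\big(B(s)+2(y+1)\sqrt s>-1\text{ for all }s\le A/2\big)\le L^{-8}.
\]
It exists by the law of the iterated logarithm. Extend $\beta$ to $[0,\infty)$, and extend $\phi$ by a constant. This does not change whether the root, or a child of a short vertex, is short.

By the strong Markov property and scaling, $|I_v|>r_{|v|}$ has conditional probability at most $L^{-8}$ given the path up to $\inf I_v$. This event is determined at time $\sup I_v$, and the intervals of the leaves of a subtree follow one another. Conditioning successively, and summing over subtrees and over sets of leaves, we get
\[
\pr(\phi+\beta\text{ is slow})\le\sum_{n\ge1}(2L^2)^n\,2^nL^{-4n}\le0.01 .\qedhere
\]
\end{proof}

\subsection{A deterministic crossing lemma}
Set $\kappa_0=1/(48L)$ and $c_1=1/(96L(8L)^3)$.

\begin{lem}\label{lem:cross}
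Suppose that on $Q$
\[
w(P)=\lambda+a_1(\xi)+a_2(\eta)+Y(P)+\iint_{[O,P]}p ,
\]
where $a_1,a_2,Y$ are continuous and vanish at the origin, $p\ge0$ is integrable, and $p\le\mu w^{-3}$ wherever $w>0$. Suppose that $(a_1,Y)$ has a $\kappa_0$-ladder in the direction $\xi$, that $(a_2,Y)$ has one in the direction $\eta$, and that $\mu K^2\le c_1$. Then there is a point $P_\infty=(\xi_\infty,\eta_\infty)\in Q$ with
\[
w(P_\infty)=0,\qquad a_1(\xi_\infty)\le-\lambda_1,\qquad a_2(\eta_\infty)\le-\lambda_1,\qquad \iint_{[O,P_\infty]}p\le\lambda .
\]
It lies in the product of the two root intervals.
\end{lem}

\begin{proof}
We choose nested intervals $I^1_k,I^2_k$ of generation $k$ in the two ladders, beginning with the roots. Let $P_k=(\xi_k,\eta_k)$ be the pair of their left endpoints, and let $w_k=w(P_k)$. We maintain the bounds
\begin{equation}\label{eq:inv}
\tfrac13\lambda_k\le w_k\le\tfrac53\lambda_k ,
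\end{equation}
which hold for $k=0$.

\emph{Choice of children.} Pick an integer $s_k$ such that
\[
w_k':=w_k-s_k\lambda_{k+1}\in[\tfrac12\lambda_{k+1},\tfrac32\lambda_{k+1}].
\]
By \eqref{eq:inv} we have $19\le s_k\le99$. Consider the three pairs $(m,n)$ with $m+n=s_k$ and $|m-\lfloor s_k/2\rfloor|\le1$. Their entries lie in $[8,51]$. Each ladder omits at most one child. So for one of these pairs, $(m_k,n_k)$, the $m_k$-th child of $I_k^1$ and the $n_k$-th child of $I_k^2$ both belong to the ladders. We take them as $I^1_{k+1}$ and $I^2_{k+1}$. Since $m_k,n_k\le s_k/2+3/2$,
\begin{equation}\label{eq:half}
(\max\{m_k,n_k\}+1)\lambda_{k+1}\le\tfrac12w_k+\tfrac94\lambda_{k+1}\le\tfrac12w_k+\tfrac1{24}\lambda_k .
\end{equation}
On $I_k^1\times I_k^2$ we have $|Y-Y(P_k)|\le2\kappa_0\lambda_k=\lambda_{k+1}/24$. We claim that
\begin{equation}\label{eq:drift}
d_k:=\iint_{[O,P_{k+1}]\setminus[O,P_k]}p\le\tfrac1{24}\lambda_{k+1}.
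\end{equation}
The claim gives $|w_{k+1}-w_k'|\le\lambda_{k+1}/12$, and hence \eqref{eq:inv} for $k+1$.

\emph{Proof of \eqref{eq:drift}.} Assume the claim at all earlier steps. Let $j\le k$ and $P=(\xi,\eta)\in[\xi_k,\xi_{k+1}]\times[\eta_j,\eta_{j+1}]$. The points $\xi_{k+1}$ and $\eta_{j+1}$ are first passage times, so $a_1(\xi)\ge a_1(\xi_{k+1})$ and $a_2(\eta)\ge a_2(\eta_{j+1})$. Comparing $P$ with $P_j\le P$, and using $p\ge0$, we find
\[
w(P)\ge w_j'-\tfrac1{24}\lambda_{j+1}-\big[a_1(\xi_{j+1})-a_1(\xi_{k+1})\big].
\]
The bracket vanishes if $j=k$. If $j<k$, then $\xi_{k+1}\in I^1_{j+2}$, and by \eqref{eq:half} the bracket is at most
\[
(m_{j+1}+1)\lambda_{j+2}\le\tfrac12w_{j+1}+\tfrac1{24}\lambda_{j+1}\le\tfrac12w_j'+\tfrac1{12}\lambda_{j+1}.
\]
In both cases $w(P)\ge\frac12w_j'-\frac18\lambda_{j+1}\ge\frac18\lambda_{j+1}$. The same bound holds with the roles of $\xi$ and $\eta$ exchanged. These rectangles cover the region in \eqref{eq:drift}, so
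\[
d_k\le2\sum_{j\le k}r_kr_j\,\mu\Big(\frac{8L}{\lambda_j}\Big)^3\le4(8L)^3\mu K^2\lambda_k\le\tfrac1{24}\lambda_{k+1}.
\]

The points $P_k$ increase to a limit $P_\infty$, and $w(P_\infty)=0$ by \eqref{eq:inv}. The other assertions follow from $m_0,n_0\ge1$ and from \eqref{eq:drift}.
\end{proof}

\subsection{Steering to the boundary}

\begin{proof}[Proof of Theorem \ref{thm:yes}]
Let $c(y)=c_1/A(y)^2$ and $K=A(H/\sigma)/\sigma^2$. Choose $\mu_+<\mu'<\mu$ with $\mu K^2\le c_1$. Suppose, for a contradiction, that $\tau>T$ almost surely for some $T>t_0$. We work in the box based at $(t_0,0)$ with $r=K\lambda^2$. The parameters are chosen in the order $M,\vartheta,N,\lambda,\rho$.

\emph{Step 1: freezing the noise coefficient.} Choose $M$ so that the event $\Omega_1=\{1/M\le u\le M\text{ on }[0,T]\times\T\}$ has probability at least $0.99$. Fix $0<\vartheta<\kappa_0/(4C_1\sqrt K)$ and put $\delta=\vartheta/\sqrt{2t_0}$. With $s_j=jt_0/N$, let
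\[
G_1(t)=\ee(s_{j+1})\,N^{-1}\big\lceil Ng(u(s_j,t_0-s_j))\big\rceil,\qquad s_j<t\le s_{j+1}.
\]
This predictable process approximates $\ee g(u)$ along the line $\xi=0$. It satisfies $G_1\ge g_-\ee$ and has finitely many possible paths. Define $G_2$ in the same way along $\eta=0$.

Let $\Omega_2$ be the event that $|\ee g(u)-G_1|\le\delta$ on $\{0\le\xi\le r,\ 0<t\le t_0\}$, and likewise for $G_2$. By uniform continuity of $u$, we can fix $N$ so that $\pr(\Omega_2)\ge0.99$ for all small $\lambda$. Set
\[
\beta_1(\xi)=\frac12\iint_{\{0<\xi'\le\xi,\ 0\le t\le t_0\}}G_1\,dW,\qquad a_1=\phi_1+\beta_1,
\]
and define $\beta_2$ and $a_2$ symmetrically.

Let $G$ be one of the possible paths of $G_1$. On $\{G_1=G\}$ the process $\beta_1$ equals the integral $\beta^G$ with deterministic integrand $G$. The latter is a Brownian motion with variance rate $\frac12\int_0^{t_0}G^2\,dt\ge\sigma^2/2$. Slowness of $\phi_1+\beta^G$ depends only on $\beta^G|_{[0,r]}$. By Blumenthal's law and backward martingale convergence,
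\[
\pr\big(G_1=G\ \big|\ \beta^G|_{[0,r]}\big)\longrightarrow\pr(G_1=G)\quad\text{in }L^1\text{ as }r\to0 .
\]
We sum over $G$ and use Lemma \ref{lem:ladder}(2). For small $\lambda$, each $a_i$ is then slow with probability at most $0.02$. For small $\lambda$ we also have $a_1,a_2\le1/4$ on $[0,r]$ with probability at least $0.99$.

\emph{Step 2: the control.} Choose $\rho<r$ so that $a_1,a_2>-\lambda_1$ on $[0,\rho]$ with probability at least $0.99$. Let $\Lambda=\min\{(u(t_0,0)-\lambda)^+,M\}$, and apply the control $-\Lambda\rho^{-2}\ee^{-1}\one_{[0,\rho]^2}$. Denote the controlled objects by $\tilde u,\tilde q,\tilde Z$. By Lemma \ref{lem:control}, $\tilde u$ is almost surely continuous and positive up to time $T$, and we may assume $t_0+2r<T$. By finite speed of propagation, $\tilde u=u$ on $\Delta(r,r)\setminus Q$.

Let $Y_0=\tilde Z-\tilde Z(O)-\beta_1(\xi)-\beta_2(\eta)$. Its increments in $\xi$ are those of the field in Lemma \ref{lem:osc} with $\Psi=\ee g(\tilde u)-G_1\one_{\{t\le t_0\}}$. On $\Omega_2$ they do not change if $\Psi$ is truncated to $[-\delta,\delta]$ for $t\le t_0$. For small $\lambda$, the truncated integrand satisfies the hypothesis of that lemma with our $\vartheta$. The same holds in the direction $\eta$. Since $\sum_n(2L^2)^nL^{-4n}\le0.01$, Lemma \ref{lem:ladder}(1) shows the following. With probability at least $1/2$, all the favourable events above occur, and $(a_1,Y_0)$ and $(a_2,Y_0)$ have $\kappa_0/2$-ladders. We fix such an outcome.

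\emph{Step 3: the crossing.} Let $\chi(P)=\min\{1,\xi/\rho\}\min\{1,\eta/\rho\}$ and $w=\tilde q-\Lambda(1-\chi)$, so that $w\le\tilde q\le w+M$. For $\lambda<1/M$, formula \eqref{eq:mild} gives
\[
w(P)=\lambda+a_1(\xi)+a_2(\eta)+Y_0(P)+\iint_{\Delta(P)\setminus\Delta(O)}\ee F(\tilde u),\qquad P\in Q .
\]
Let $D=\{P\in Q:w\le1\text{ on }[O,P]\}$. Define $\hat w$ by the same formula with the integrand set to zero on $Q\setminus D$. Then $\hat w=w$ on $D$.

Choose $C_M$ such that $-C_M\le F(s)\le\mu's^{-3}+C_M$ for $0<s\le M+1$, and put $p=\ee(F(\tilde u)-C_M)^+\one_D$. For small $\lambda$,
\[
p\le\mu'\ee^4\tilde q^{-3}\one_D\le\mu\hat w^{-3}\qquad\text{wherever }\hat w>0 .
\]
The rest of the integrand, inside and outside $Q$, is bounded independently of $\lambda$ and $\rho$. Hence
\[
\hat w=\lambda+a_1+a_2+Y+\iint_{[O,P]}p ,
\]
where $Y-Y_0$ is Lipschitz with a constant $C$ independent of $\lambda$ and $\rho$. On a short interval of generation $k$, this adds at most $CK\lambda\lambda_k\le\kappa_0\lambda_k/2$ to the oscillation, provided $\lambda$ is small. So Lemma \ref{lem:cross} applies to $\hat w$ and yields a zero $P_\infty\ge(\rho,\rho)$.

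On $[O,P_\infty]$ we have $\hat w\le3\lambda+1/2<1$. Let $\theta\in[0,1]$ be maximal with $\theta P_\infty\in D$. Then $w=\hat w<1$ on $[O,\theta P_\infty]$, and continuity forces $\theta=1$. Since $\chi(P_\infty)=1$, we get $\tilde q(P_\infty)=w(P_\infty)=0$. This contradicts the positivity of $\tilde u$.
\end{proof}

\section{The critical time for additive noise}\label{sec:sharp}

In this section we close the gap between Theorems \ref{thm:no} and \ref{thm:yes} when $g$ is constant.

\begin{thm}[Critical time]\label{thm:sharp}
Let $f(u)=\mu u^{-3}$ with $\mu>0$, let $g$ be constant, and let $(u_0,u_1)\in H^1\times L^2$. Then
\[
t_*=t_c:=\inf\big\{t>0:\ g^4\Theta(t)^2>\tfrac{16}3\mu\big\},\qquad\text{where }\inf\varnothing=\infty .
\]
\end{thm}

Replacing $u$ by $u/g$ and $\mu$ by $\mu/g^4$, we may assume $g=1$. We put
\[
R(t)^2=\frac12\int_0^t\ee^2ds=\frac12\ee(t)^2\Theta(t),\qquad m(t)=\frac{4\mu}{\Theta(t)^2},\qquad \nu(t)=\sqrt{\tfrac14+m(t)} .
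\]
The function $R^2$ is the variance rate of $Z$ along characteristics. The functions $m$ and $\nu$ are strictly decreasing, with $\nu>1$ before $t_c$ and $\nu<1$ after $t_c$. Since $2R'/R=1/\Theta$ is decreasing, $1/R$ is log-convex and hence convex. We shall see that $U=q/R$ behaves along spacelike curves like a Bessel process of dimension $2\nu+2$, and that the critical dimension is $4$.

\subsection{Reduction to a Goursat problem}
In a box $Q$ we measure $x$ from $x_0$. A \emph{curve} is the graph of a $1$-Lipschitz function $t=\Gamma(x)$ on $[-r,r]$ with $\Gamma(\pm r)=t_0+r$. Every curve lies in $Q$, and the lowest one is $\Gamma_0(x)=t_0+|x|$. Functions on a curve are regarded as functions of $x$. Let $\W$ be the $\sigma$-finite law of Brownian motion on $[-r,r]$ whose value at one point, and hence at any point, has Lebesgue distribution.

For a positive $B\in C[-r,r]$, we prescribe $q=RB$ on $\Gamma_0$ and consider
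\begin{equation}\label{eq:G}
q(P)=\Phi(P)+\iint_{[O,P]}\big(\mu\ee^4q^{-3}+c(t)q\big),\qquad
\Phi(P)=q(\xi,0)+q(0,\eta)-q(O)+\frac12\iint_{[O,P]}\ee\,dW .
\end{equation}
Equation \eqref{eq:mild} corresponds to $c=\gamma^2/4$. The \emph{model problem} has $c=R''/R$. We consider only boxes so small that $r^2|c|\le1/2$ on $Q$ for both choices.

A point $P$ is \emph{reached} if \eqref{eq:G} has a positive continuous solution on $[O,P]$. Such a solution is unique. The problem \emph{touches} if there are reached points $P_n$ with $q(P_n)\to0$. Truncating the nonlinearity shows that this happens exactly when $(r,r)$ is not reached. For a reached point $P$ and for $P'\le P$,
\begin{equation}\label{eq:onesided}
q(P')\le q(P)+\Phi(P')-\Phi(P)+|c|_\infty\,\big|[O,P]\setminus[O,P']\big|\,\sup_{[O,P]}q .
\end{equation}
In particular $\sup_{[O,P]}q\le2q(P)+2\operatorname{osc}\Phi$. We call $Q$ \emph{safe} if, for $\W$-almost every positive $B$, the model problem almost surely does not touch.

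\begin{lem}\label{lem:reduce}
\begin{enumerate}
\item If all boxes with $t_0+2r<T$ are safe, then $\tau\ge T$ almost surely.
\item If $\tau>t_0+2r$ almost surely, then $Q$ is safe.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the choice of $c$ is irrelevant.} Fix $B$, and suppose that touching has probability zero for one choice $c$. Let $c'$ be the other choice. By Girsanov's theorem, as in Lemma \ref{lem:control}, the probability remains zero after adding the bounded drift $(c'-c)\min\{|q|,M\}$. If the problem with $c'$ touches, then by \eqref{eq:onesided} its solution is bounded on $\bigcup_n[O,P_n]$. It therefore solves the modified problem there for a large integer $M$. So touching has probability zero for $c'$ too.

\emph{Step 2: the boundary law.} Let $z=q^0+Z$, a Gaussian field on $[0,t_0+2r]\times\T$. For a field $y$, write $B_y=(y/R)|_{\Gamma_0}$. We claim that the law of $B_z$ is equivalent to $\W$.

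On the two legs of $\Gamma_0$ we have $dz=\phi_i'\,ds+R\,d\beta_i$, where $\phi_i'\in L^2$ and each $\beta_i$ is a standard Brownian motion. If $Z(O),\beta_1,\beta_2$ were independent, the claim would follow from Girsanov's theorem. They are correlated only because $\Delta(O)$ and the two bands cross finitely many times on the cylinder. So the covariance operator of $(Z(O),\dot\beta_1,\dot\beta_2)$ on $\R\oplus L^2\oplus L^2$ differs from the independent one by a bounded kernel, which is Hilbert--Schmidt. The operator is also bounded below, because the noise after time $t_0-\min\{t_0,J/8\}$ enters the three components through disjoint sets. The Feldman--H\'ajek theorem \cite{DPZ} proves the claim.

By Girsanov's theorem, localized in the uniform norm, the law of $q_n=\ee u_n$ is equivalent to that of $z$. By finite speed of propagation, $B_{q_n}$ is independent of the noise in $Q$.

\emph{Step 3: proof of (1).} On $\{\tau<T\}$, take points $P_k\to P_*$ at times $\tau_k$ with $u(P_k)=1/k$. The point $P_*$ lies in the interior of the upper half of a rational box with $t_0+2r<T$. For large $n$ we have $\tau_n>t_0+r$. Then problem \eqref{eq:G}, with $c=\gamma^2/4$ and $B=B_{q_n}$, touches. By Steps 1 and 2, this event is null for each box and each $n$.

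\emph{Step 4: proof of (2).} Let $\mathcal N$ be the set of positive $B$ for which touching has positive probability. The field $q$ is a positive solution on $Q$, and $B_q$ is independent of the noise in $Q$. Hence $\pr(B_q\in\mathcal N)=0$. Since $q=q_n$ on $\{\tau_n>t_0+2r\}$, Step 2 gives
\[
\pr(B_z\in\mathcal N,\ z>0\text{ everywhere})=0 .
\]
Let $k_j\ge0$ be smooth functions that vanish near $\{t=0\}\cup\Gamma_0$ and increase to $+\infty$ off this set. The shift by $k_j$ is produced by the control $\ee^{-1}(\partial_t^2-\partial_x^2)k_j$. It therefore preserves null sets, and it leaves $B_z$ unchanged. On $\{B_z>0\}$ we have $z+k_j>0$ everywhere for large $j$. Thus $\pr(B_z\in\mathcal N)=0$, and so $\W(\mathcal N)=0$.
\end{proof}

\subsection{The law along spacelike curves}
Let $V_\infty(y)=1/(2y^2)$ for $y>0$, and $V_\infty(y)=\infty$ for $y\le0$. Let $\dot{\mathbb B}$ be white noise with respect to $d\xi\,d\eta$. In terms of $U=q/R$, the model problem is the equation
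\begin{equation}\label{eq:pm}
\partial_\xi\partial_\eta(R^{\pm1}U)=(R^{\pm1})''U+R^{\pm1}\big(-mV'(U)+\Theta^{-1/2}\dot{\mathbb B}\big)
\end{equation}
with the sign $+$ and with $V=V_\infty$. The \emph{forward problem} is \eqref{eq:pm} with the sign $+$ and data on $\Gamma_0$. For $P\in Q$, define the curve $\Gamma_P(x)=\max\{\Gamma_0(x),\,t_P-|x-x_P|\}$. The \emph{backward problem} is \eqref{eq:pm} with the sign $-$ and data on $\Gamma_P$, solved downwards in $[O,P]$. In both problems the noise is independent of the data.

Let $\W_M$ be the finite measure obtained by restricting $\W$ to $\{B(\pm r)\in[1/M,M]\}$. For a curve $\Gamma$, put
\[
\cV_\Gamma(B)=\int_{-r}^rm(\Gamma(x))\,V(B(x))\,dx .
\]

\begin{prop}\label{prop:crooks}
Let $V\in C^2(\R)$ be bounded with bounded derivatives. Start the forward problem from $e^{-\cV_{\Gamma_0}}\W_M$, and weight its law by
\begin{equation}\label{eq:weight}
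\exp\Big(-\int_{-r}^r\int_{\Gamma_0(x)}^{\Gamma(x)}m'(t)V(U)\,dt\,dx\Big).
\end{equation}
Then $U|_\Gamma$ has distribution $e^{-\cV_\Gamma}\W_M$. If $\Gamma=\Gamma_P$, the whole field on $[O,P]\cup\Gamma_0$ is distributed as the solution of the backward problem started from $e^{-\cV_{\Gamma_P}}\W_M$.
\end{prop}

The proof is in Appendix \ref{app:crooks}. We apply the proposition to nonincreasing potentials $V_n$ with $0\le V_n\le V_\infty$, $V_n=V_\infty$ on $[1/n,\infty)$ and $V_n\to V_\infty$ pointwise.

From now on $\cV$ refers to $V_\infty$, and $\M=(e^{-\cV_{\Gamma_0}}\W_M)\otimes\pr$. The box is safe exactly when touching is $\M$-null for every $M$. Since $m'\le0$, the weight \eqref{eq:weight} is at least $1$. Letting $n\to\infty$, we obtain for every Borel set $\mathcal A$ of paths
\begin{equation}\label{eq:dom}
\M\big(\text{all points of }\Gamma\text{ are reached},\ U|_\Gamma\in\mathcal A\big)\le\int_{\mathcal A}e^{-\cV_\Gamma}\,d\W_M .
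\end{equation}

We recall some facts from \cite[Chapter XI]{RY}. Let $\nu>1/2$, and kill Brownian motion on $(0,\infty)$ at rate $(\nu^2-\frac14)V_\infty$. Started from $y$, its law on $[0,s]$ has density $(y/X_s)^{\nu+1/2}$ with respect to that of the Bessel process $X$ of dimension $2\nu+2$. Its transition kernel is
\begin{equation}\label{eq:kernel}
k_\nu(s;y,y')=\frac{\sqrt{yy'}}s\,e^{-\frac{y^2+y'^2}{2s}}I_\nu\Big(\frac{yy'}s\Big)\asymp\frac1{\sqrt s}\Big(1\wedge\frac{yy'}s\Big)^{\nu+\frac12}e^{-\frac{(y-y')^2}{2s}},
\end{equation}
with constants that are uniform for bounded $\nu$.

Let $\nu_0=\nu(t_0+2r)$ and $\nu_1=\nu(t_0)$ be the smallest and largest values of $\nu$ on $Q$. Apply \eqref{eq:dom} to $\Gamma_P$, with $m$ replaced by its minimum. Uniformly for $|x_P|$ bounded away from $r$, this gives
\begin{equation}\label{eq:onepoint}
\M\big(P\text{ is reached},\ U(P)\le\epsilon\big)\le C\int_0^\epsilon y^{2\nu_0+1}dy\le C\epsilon^{2\nu_0+2}.
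\end{equation}

\subsection{Before the critical time}

\begin{lem}\label{lem:before}
If $\nu_0>1$, then $Q$ is safe.
\end{lem}

\begin{proof}
Choose $4<p<2\nu_0+2$. By \eqref{eq:onepoint}, $\M$-almost everywhere the function $U^{-p}$ is integrable over the reached part of $[r',r]^2$, for every $r'>0$.

Suppose that the problem touches along $P_n\to P_*$. The solution is bounded on $\bigcup_n[O,P_n]$, so $q(P_n)\ge\Phi(P_n)-C\xi_n\eta_n$. Since $\Phi>0$ on $\Gamma_0$, we have $P_*\notin\Gamma_0$. The function $\Phi$ is H\"older continuous with exponent $2/p<1/2$. Hence \eqref{eq:onesided} gives $q(P)\le q(P_n)+C|P-P_n|^{2/p}$ for $P\le P_n$. The integral of $q^{-p}$ over a small square of fixed size below $P_n$ therefore tends to infinity, a contradiction.
\end{proof}

\subsection{After the critical time}
We use the second moment method. Estimate \eqref{eq:dom} controls only pairs of points that lie on a common curve. We therefore count only those low points that have no other low point in their past, apart from their immediate neighbours.

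\begin{lem}\label{lem:after}
If $\nu(t_0)<1$ and $r$ is small enough, then $Q$ is not safe.
\end{lem}

\begin{proof}
Suppose that $Q$ is safe. Take $r$ so small that $2\nu_1-\nu_0<1$ and $R(t_0+2r)\le2R(t_0)$. Let $Q'=[\frac25r,\frac35r]^2$. For $P\in Q'$, write $\nu_P=\nu(t_P)$ and $d_P=2\nu_P+2$, and define
\[
\mathcal E_P=\big\{U(P)\le\epsilon,\ \ U>\epsilon\text{ on }[O,P]\setminus[P-(\epsilon^2,\epsilon^2),P]\big\}.
\]
Constants below are independent of $P$ and of small $\epsilon$.

\emph{Step 1: a set of boundary values.} Let $b_y(s)=\frac34y+s^{2/3}+4y\one_{\{s\ge y^2\}}$. Let $\mathcal A$ be the set of paths with $y:=B(x_P)\in[\epsilon/2,\epsilon]$ and $B(x)\ge b_y(|x-x_P|)$ for all $x$. We claim that, for small $r$ and then large $M$,
\begin{equation}\label{eq:A}
\int_{\mathcal A}e^{-\cV_{\Gamma_P}}d\W_M\ge c\,\epsilon^{d_P}.
\end{equation}
On $\mathcal A$ we have $|m(\Gamma_P(x))-m(t_P)|\,V_\infty(B(x))\le C|x-x_P|^{-1/3}$, which is integrable. So we may replace $m$ by the constant $m(t_P)$.

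Given $y$, the two halves of the path are independent killed Brownian motions, run for times in $[\frac45r,\frac65r]$. Let $X$ be the Bessel process of dimension $d_P\in[3,4]$ started at $y\le1$. We use three consequences of the comparison theorem for Bessel processes.
\begin{itemize}
\item By scaling and transience in dimension three, the event that $X\ge\frac78y$ at all times and $X\ge6y$ from time $y^2$ on has probability at least an absolute constant $c_0>0$.
\item The three-dimensional process started at $0$ satisfies $X_s/s^{2/3}\to\infty$ as $s\downarrow0$ \cite{DE}. So for small $r$, we have $X_s\ge8s^{2/3}$ on $[0,2r]$ with probability at least $1-c_0/4$.
\item For large $M$, the terminal value lies in $[1/M,M]$ with probability at least $1-c_0/4$.
\end{itemize}
On the intersection of these events, $X_s\ge\frac78X_s+s^{2/3}\ge b_y(s)$. Each half of the path therefore contributes at least $cy^{\nu_P+1/2}$. Integrating over $y$ proves \eqref{eq:A}.

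\emph{Step 2: the first moment.} Solve the backward problem with data in $\mathcal A$ and with potential $V_n$, where $n>8/\epsilon$. Put $\hat q=R(t_P)U/R$. For $P'=P-(s_1,s_2)\in[O,P]$, equation \eqref{eq:pm} reads
\[
\hat q(P')=\hat q(P-(s_1,0))+\hat q(P-(0,s_2))-y+\mathcal M(P')+\iint_{[P',P]}\Big(R\,(1/R)''\,\hat q-\frac{R(t_P)}R\,mV_n'(U)\Big),
\]
where $\mathcal M(P')$ is the Wiener integral of a bounded deterministic function over $[P',P]$.

Let $s=\max\{s_1,s_2\}$. By Cairoli's maximal inequality \cite{Wal}, the supremum of $\mathcal M^2$ over $\{s\le2^{-k}\}$ has mean at most $C4^{-k}$. Summing over scales shows that, for small $r$, we have $|\mathcal M|\le\frac12s^{2/3}$ on $[O,P]$ with probability at least $1/2$. This event is independent of the data. On it, the terms before the integral add up to at least
\[
\tfrac12y+\tfrac12s^{2/3}+4y\one_{\{s\ge y^2\}} .
\]
The integrand is nonnegative as long as $\hat q\ge0$, because $1/R$ is convex and $V_n'\le0$. So $\hat q$ has no first zero, and it obeys the same lower bound. Hence
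\[
U(P')\ge\tfrac14y+\tfrac14s^{2/3}+2y\one_{\{s\ge y^2\}}\qquad\text{on }[O,P].
\]
Fields with this property stay above $1/n$ and belong to $\mathcal E_P$. Their weight \eqref{eq:weight} is bounded, since $s^{-4/3}$ is integrable in the plane. Proposition \ref{prop:crooks} and \eqref{eq:A} now give
\begin{equation}\label{eq:first}
\M(\mathcal E_P)\ge c\,\epsilon^{d_P}.
\end{equation}

\emph{Step 3: spacelike pairs.} Let $P,P'\in Q'$ be incomparable. Put $\ell=\min\{|\xi-\xi'|,|\eta-\eta'|\}$ and $s=|x_P-x_{P'}|$. Then $|t_P-t_{P'}|=s-2\ell$. So there is a curve through $P$ and $P'$ that is horizontal for a length $\ell$ on both sides of each point. On these four pieces $m$ is constant, and \eqref{eq:kernel} implies
\[
k_\nu(\ell;y,y')\le C\,(y/\sqrt\ell)^{\nu-\nu_0}\,k_{\nu_0}(2\ell;y,y'),\qquad \nu_0\le\nu\le\nu_1 .
\]
On the rest of the curve we bound the kernel by $k_{\nu_0}$. By \eqref{eq:dom}, the Chapman--Kolmogorov equation and \eqref{eq:kernel},
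\begin{align*}
\M(\mathcal E_P\cap\mathcal E_{P'})&\le C\Big(\frac\epsilon{\sqrt\ell}\Big)^{2(\nu_P+\nu_{P'}-2\nu_0)}s^{-\nu_0-1}\int_0^\epsilon\!\!\int_0^\epsilon(yy')^{2\nu_0+1}dy\,dy'\\
&\le C\,\epsilon^{d_P+d_{P'}}\,\ell^{-2(\nu_1-\nu_0)}s^{-\nu_0-1}.
\end{align*}
The factor $\ell^{-2(\nu_1-\nu_0)}s^{-\nu_0-1}$ is integrable over $Q'\times Q'$, because $2(\nu_1-\nu_0)<1$ and $2\nu_1-\nu_0<1$.

\emph{Step 4: conclusion.} If $P'\le P$, then $\mathcal E_P\cap\mathcal E_{P'}$ is empty unless $P'\ge P-(\epsilon^2,\epsilon^2)$. For such close pairs we use \eqref{eq:onepoint}. Let $N_\epsilon=\iint_{Q'}\epsilon^{-d_P}\one_{\mathcal E_P}$. By \eqref{eq:first} and Step 3,
\[
\int N_\epsilon\,d\M\ge c,\qquad \int N_\epsilon^2\,d\M\le C+C\epsilon^{4+(2\nu_0+2)-2(2\nu_1+2)}\le C .
\]
The Cauchy--Schwarz inequality gives $\M(\min_QU\le\epsilon)\ge c^2/C$ for all small $\epsilon$. This is impossible, because $\M$ is finite and $U$ is almost everywhere continuous and positive on $Q$.
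\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Lemmas \ref{lem:before} and \ref{lem:reduce}(1) give $t_*\ge t_c$. If $t_0>t_c$, then Lemmas \ref{lem:after} and \ref{lem:reduce}(2) give $\pr(\tau\le t_0+2r)>0$ for all small $r$. Hence $t_*\le t_c$.
\end{proof}

\begin{rem}
The time $t_c$ depends neither on the length of the circle nor on the finite-energy data. For nonconstant $g$ we determine $t_*$ only up to the constants in Corollary \ref{cor:LM}(2). We do not address whether $\tau<\infty$ almost surely, or how to continue the solution after $\tau$.
\end{rem}

\appendix
\section{}\label{app}

\subsection{Proof of Lemma \ref{lem:osc}}\label{app:osc}
Let an index $\iota$ consist of a placement together with a number $\eta_v\in[0,r]$ for each leaf. For fixed signs $\varepsilon_v=\pm1$, put
\[
X_\iota=\sum_{v\text{ leaf}}\varepsilon_v\,r_{|v|}^{-1/2}\big[Y(\sup I_v,\eta_v)-Y(\inf I_v,\eta_v)\big].
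\]
Shrinking the interval of a leaf gives another placement. So $\Xi_Y(\cT)$ is the supremum of $X_\iota$ over indices and signs. Also, $X_\iota=0$ when all the intervals are degenerate.

Let $\mathsf d(\iota,\iota')$ be the maximum, capped at $1$, of the numbers $|\eta_v-\eta_v'|/r$ and of the distances between corresponding endpoints of $I_v$ and $I_v'$, each divided by $r_{|v|}$. The $v$-th bracket in $X_\iota$ is the stochastic integral of $\Psi/2$ over the strip $S_v=\{\xi\in I_v,\ \eta\le\eta_v,\ t\ge0\}$. For a fixed index, these strips are essentially disjoint on the cylinder. So almost every point lies in at most two of the sets $S_v\triangle S_v'$. Moreover,
\[
\iint_{S_v\triangle S_v'}\psi^2\,dt\,dx\le2|I_v\triangle I_v'|\int\psi^2dt+2|I_v|\,|\eta_v-\eta_v'|\sup\psi^2\le4r_{|v|}\vartheta^2\,\mathsf d(\iota,\iota').
\]
Thus $X_\iota-X_{\iota'}$ is the terminal value of a continuous martingale with quadratic variation at most $4n\vartheta^2\mathsf d(\iota,\iota')$. It follows that $X/(2\vartheta\sqrt n)$ has sub-Gaussian increments for the metric $\mathsf d^{1/2}$.

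For $\rho\le1$, round the endpoints of $I_v$ to the mesh $\rho r_{|v|}$, and round each $\eta_v$ to the mesh $\rho r$. Given the rounded interval of the parent, the endpoints of $I_v$ lie in a known interval of length $2L^2r_{|v|}$. So the index set splits into at most $(4L^2/\rho)^{6n}$ classes of $\m{d}$-diameter at most $\rho$. The entropy integral $\int_0^1\sqrt{\log N(\mathsf d^{1/2},s)}\,ds$, where $N$ is the covering number, is therefore at most $C\sqrt n$.

Dudley's inequality \cite[Theorem 8.1.6]{Ver} states that, with probability at least $1-2e^{-y^2}$, the oscillation of a process with sub-Gaussian increments is at most a constant times the sum of the entropy integral and $y$ times the diameter. Summing over the signs, we obtain
\[
\pr\big(\Xi_Y(\cT)>C\vartheta\sqrt n(\sqrt n+y)\big)\le2\cdot4^ne^{-y^2}.
\]
It remains to take $y$ equal to a large multiple of $\sqrt n$. \qed

\subsection{Proof of Proposition \ref{prop:crooks}}\label{app:crooks}
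We prove an exact identity on a lattice and then pass to the limit.

\emph{Step 1: the lattice identity.} Let $h=r/N$. A \emph{staircase} is a curve made of edges of the lattice $Q\cap h\mathbb Z^2$. It has one vertex above each $x\in h\mathbb Z\cap[-r,r]$. Let $G_\Gamma$ be the corresponding marginal of $\W_M$, multiplied by $\exp(-h\sum mV(U))$, where the sum runs over the vertices of $\Gamma$.

Every staircase is obtained from $\Gamma_0$ by flips, each of which replaces the bottom corner of a cell by its top corner. We use the subscripts $-$ and $+$ for these two corners, and write $\bar y$ for the mean of $U$ at the two side corners. Given all the other values, the measures $G_\Gamma$ before and after a flip are the same multiple of $\mathcal Z_-\pi_-$ and $\mathcal Z_+\pi_+$, where $\pi_\pm$ are the probability measures
\[
\pi_\pm(dy)=\mathcal Z_\pm^{-1}\exp\big(-(y-\bar y)^2/h-hm_\pm V(y)\big)\,dy .
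\]
Let $\mathsf T_\pm$ be the increasing map that carries $N(0,h/2)$ to $\pi_\pm$. Let $b=R_-/R_+<1$, and let $\zeta$ be an independent $N(0,(1-b^2)h/2)$ variable. The forward and backward steps are
\begin{equation}\label{eq:step}
U_\pm=\mathsf T_\pm\big(-b\,\mathsf T_\mp^{-1}(U_\mp)+\zeta\big).
\end{equation}
The kernel $y\mapsto-by+\zeta$ is reversible for $N(0,h/2)$. So the forward step from $\pi_-$ and the backward step from $\pi_+$ give the same joint law of $(U_-,U_+)$. By induction on the flips, the forward scheme started from $G_{\Gamma_0}$ and weighted by $\prod\mathcal Z_+/\mathcal Z_-$ has the same distribution as the backward scheme started from $G_\Gamma$.

\emph{Step 2: consistency.} We use Caffarelli's contraction theorem \cite{Caf,FGP}. It states that the increasing map from a probability density $e^{-\varphi_1}$ to a probability density $e^{-\varphi_2}$ is $\sqrt{A_1/A_2}$-Lipschitz whenever $\varphi_1''\le A_1$ and $\varphi_2''\ge A_2>0$. Applied to $\mathsf T_\pm$ and to its inverse, it gives $|\mathsf T_\pm'-1|\le Ch^2$. Integration by parts shows that $\pi_\pm$ has mean $\bar y-\frac{h^2}2m_\pm\int V'd\pi_\pm$. Therefore
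\[
\mathsf T_\pm(y)=\bar y+y-\tfrac{h^2}2mV'(\bar y)+O\big(h^2(|y|+\sqrt h)\big),\qquad
\log\frac{\mathcal Z_+}{\mathcal Z_-}=-2h^2m'V(\bar y)+O(h^{5/2}).
\]
Here and below, coefficients without a subscript are evaluated at the centre of the cell. Substituting in \eqref{eq:step}, we get
\[
U_\pm=(1+b)\bar y-bU_\mp+\zeta-h^2mV'(\bar y)+O\big(h^2(|U_\mp-\bar y|+|\zeta|+\sqrt h)\big).
\]
Multiply by $R_+$ in the forward case and by $1/R_-$ in the backward case, and put $y^h=R^{\pm1}U$. The mixed second difference of $y^h$ over the cell then equals
\[
R_\pm^{\pm1}\zeta+h^2\big[(R^{\pm1})''\bar y-R^{\pm1}mV'(\bar y)\big]+O\big(h^2(|U_\mp-\bar y|+|\zeta|+\sqrt h\,(1+|\bar y|))\big).
\]

\emph{Step 3: convergence.} Approximate $\Gamma$ uniformly by staircases. For $\Gamma_P$ use $\Gamma_{P^h}$, with lattice points $P^h\to P$. Realize the data of all the schemes as the values of a single path $B$, and realize $\zeta$ as $(\Theta^{-1/2}+O(h))\,\mathbb B(\text{cell})$. By Cairoli's inequality, the partial sums of $R_\pm^{\pm1}\zeta$ converge uniformly in probability to the Wiener integral in \eqref{eq:pm}. Also $\max|\zeta|\to0$ in probability. Pass to a subsequence along which both convergences are almost sure.

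The discrete Gr\"onwall inequality bounds $y^h$ uniformly. After subtracting the contributions of the data and the noise, $y^h$ is then uniformly Lipschitz. Hence the fields are asymptotically equicontinuous, and $\max|U_\mp-\bar y|\to0$. Every limit point solves \eqref{eq:pm}. The solution is unique, so the schemes converge uniformly.

Each cell has area $2h^2$ in the coordinates $(t,x)$. So $\prod\mathcal Z_+/\mathcal Z_-$ converges boundedly to \eqref{eq:weight}. The densities of $G_{\Gamma_0}$ and $G_\Gamma$ converge boundedly to $e^{-\cV_{\Gamma_0}}$ and $e^{-\cV_\Gamma}$. Testing the identity of Step 1 against bounded continuous functionals proves both assertions. \qed

\end{document}
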